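# Lévy processes and invariant Markov semigroups on compact quantum groups: a proof by cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, Franz and Kula showed that the translation invariant quantum Markov semigroups on a compact quantum group are exactly the Markov semigroups of Lévy processes. They also characterised GNS- and KMS-symmetry of these semigroups. We give a short proof of the full theorem, in which each direction comes from one of the two cancellation laws. The delicate step is that an invariant completely positive map comes from a *positive* functional even when the counit is unbounded. This was known through Daws's representation theorem for multipliers, and here it follows from one algebraic identity. We also give a short proof of the Cipriani–Franz–Kula classification of ad-invariant generating functionals on $O_N^+$.

## 1. The theorem

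Let $(\mathsf A,\Delta)$ be a compact quantum group. We use the following basic facts [Wo, BMT].

- The Haar state $h$ satisfies $(h\otimes\mathrm{id})\Delta(a)=h(a)1$ for $a\in\mathsf A$. It need not be faithful on $\mathsf A$.
- A *unitary corepresentation* is a unitary $u\in M_n(\mathsf A)$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$. The entries of all such $u$ span a dense Hopf $*$-algebra $\mathcal A$, on which $h$ is faithful. The counit and antipode are given by $\varepsilon(u_{ij})=\delta_{ij}$ and $S(u_{ij})=u_{ji}^*$, and $S$ is bijective.
- The reduced algebra $\mathsf A_r$ is the norm closure of $\mathcal A$ acting on $L^2(h)$ by left multiplication. The universal algebra $\mathsf A_u$ is the enveloping C\*-algebra of $\mathcal A$. Both are compact quantum groups with Hopf $*$-algebra $\mathcal A$.

Linear maps act on matrices entrywise. We write $\Delta(a)=a_{(1)}\otimes a_{(2)}$ for $a\in\mathcal A$. For linear functionals $\varphi,\psi$ on $\mathcal A$ put $\varphi\star\psi=(\varphi\otimes\psi)\Delta$ and $T_\varphi=(\mathrm{id}\otimes\varphi)\Delta$. Then
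$$T_\varphi T_\psi=T_{\varphi\star\psi},\qquad \varepsilon\circ T_\varphi=\varphi,\qquad T_\varphi(u)=u\,\varphi(u).\tag{1}$$

A *state* on $\mathcal A$ is a functional with $\varphi(1)=1$ and $\varphi(c^*c)\ge0$ for all $c$. A *convolution semigroup of states* is a family $(\varphi_t)_{t\ge0}$ of states with $\varphi_s\star\varphi_t=\varphi_{s+t}$ and $\varphi_t\to\varphi_0=\varepsilon$ pointwise as $t\to0$.

Taking marginal distributions identifies Lévy processes on $\mathcal A$, up to equivalence, with convolution semigroups of states [Sch]. This algebraic fact is background in [CFK] as well, and the Appendix recalls its proof. The matrices $\varphi_t(u)$ form a continuous semigroup. Hence the *generating functional* $\gamma=\frac{d}{dt}\varphi_t|_{t=0}$ exists, and $\varphi_t(u)=e^{t\gamma(u)}$.

A *quantum Markov semigroup* on $\mathsf A$ is a strongly continuous semigroup $(T_t)$ of unital completely positive (u.c.p.) maps. It *comes from* the Lévy process with marginals $(\varphi_t)$ if $T_t|_{\mathcal A}=T_{\varphi_t}$ for all $t$. A map $T$ is *translation invariant* if $\Delta T=(\mathrm{id}\otimes T)\Delta$.

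To define symmetry, let $(f_z)_{z\in\mathbb C}$ be the Woronowicz characters, so that $f_0=\varepsilon$ and $f_z\star f_w=f_{z+w}$. The modular automorphism $\theta=\sigma_{-i/2}$ of $\mathcal A$ and the unitary antipode $R$ are
$$\theta(a)=f_{1/2}(a_{(1)})\,a_{(2)}\,f_{1/2}(a_{(3)}),\qquad R(a)=f_{-1/2}(a_{(1)})\,S(a_{(2)})\,f_{1/2}(a_{(3)}).\tag{2}$$
A $*$-preserving linear map $L:\mathcal A\to\mathcal A$ is

- *GNS-symmetric* if $h(L(a)\,b)=h(a\,L(b))$ for all $a,b\in\mathcal A$ (this is also called detailed balance);
- *KMS-symmetric* if $h(L(a)\,\theta(b))=h(a\,\theta(Lb))$ for all $a,b\in\mathcal A$.

Remark 4 matches these conditions with their formulations in [CFK].

**Theorem 1** ([CFK, Theorems 3.2, 3.4 and 4.11]).

**(a)** *A quantum Markov semigroup on any compact quantum group $\mathsf A$ is translation invariant if and only if it comes from a Lévy process on $\mathcal A$. The process is unique up to equivalence.*

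**(b)** *If $\mathsf A=\mathsf A_r$ or $\mathsf A_u$, every Lévy process on $\mathcal A$ gives a unique quantum Markov semigroup on $\mathsf A$. On either algebra, translation invariant quantum Markov semigroups therefore correspond bijectively to equivalence classes of Lévy processes.*

**(c)** *For a Lévy process with marginals $(\varphi_t)$ and generating functional $\gamma$,*
$$\text{all }T_{\varphi_t}\text{ are GNS-symmetric}\iff T_\gamma\text{ is GNS-symmetric}\iff\gamma\circ S=\gamma,$$
$$\text{all }T_{\varphi_t}\text{ are KMS-symmetric}\iff T_\gamma\text{ is KMS-symmetric}\iff\gamma\circ R=\gamma.$$

## 2. Earlier proofs and what is new

The correspondence in Theorem 1 rests on three assertions.

**(I) An invariant u.c.p. map $T$ restricts to some $T_\varphi$ on $\mathcal A$.** In [CFK, Lemma 3.3] this is deduced from the Peter–Weyl orthogonality relations. The last step of that argument uses faithfulness of $h$ on $\mathsf A$. Daws [Da, Proposition 3.2] proves the von Neumann algebra version by the principle that invariant elements are constant. We use his idea, which needs no faithfulness.

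**(II) The functional $\varphi=\varepsilon\circ T|_{\mathcal A}$ is positive.** This is immediate if $\varepsilon$ is bounded on $\mathsf A$, which is the setting of Lindsay and Skalski [LS]. In [CFK] it is asserted in general, without an argument. An argument is needed, because $\varepsilon$ is unbounded on $\mathsf A_r$ unless the quantum group is coamenable. Indeed, (II) is false for maps that are merely positive (Example 5).

The simplest complete proof I know goes through Daws's theorem on completely positive multipliers [Da, §§3–5], which builds on Junge, Neufang and Ruan [JNR]. Daws extends the map from the von Neumann algebra to $B(L^2(h))$ and takes a Stinespring dilation. He then constructs a corepresentation on the dilation space, proves that it is unitary, and obtains a representation of $\mathsf A_u$. The locally compact version of the correspondence, due to Skalski and Viselter [SV, Theorems 3.2 and 3.4], also rests on this theory of multipliers.

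**(III) For a state $\varphi$, the map $T_\varphi$ extends to $\mathsf A_r$.** In [CFK] this is proved by constructing an absorption unitary on a tensor product of two GNS spaces. Brannan [Br, Lemma 3.4] has a shorter proof. He descends from $\mathsf A_u$ by the Kadison–Schwarz inequality, using the KMS property of $h$ to identify the kernel of $\mathsf A_u\to\mathsf A_r$.

**What is new** is the proof, and in particular the following two points.

1. Assertion (II) follows from the single identity (5) below, on every C\*-completion. No von Neumann algebra, dilation or representation theorem is needed. For the dual of a discrete group, (5) is the familiar proof that a completely positive multiplier is a positive definite function (cf. [DH]). To my knowledge it has not been used for general compact quantum groups.
2. The mirror identity (6) proves both (III) and the symmetry criteria. It is a scalar form of Fell's absorption principle. The resulting proof of (III) is about as long as Brannan's, but it uses neither modular theory nor the universal algebra.

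The proof of (a) and (b) thus needs no orthogonality relations and no Woronowicz characters. In (c) the characters enter only through the definitions (2). Section 4 treats the other classification theorem of [CFK]. We do not revisit the applications to potential theory in that paper.

## 3. Proof of Theorem 1

The antipode axiom gives $c_{(1)}S(c_{(2)})=\varepsilon(c)1$. Applying $S^{-1}$ gives $c_{(2)}S^{-1}(c_{(1)})=\varepsilon(c)1$. Hence we have the two cancellation laws: for $c\in\mathcal A$,
$$1\otimes c=\Delta(c_{(2)})\,\big(S^{-1}(c_{(1)})\otimes1\big),\tag{3}$$
$$c\otimes1=\Delta(c_{(1)})\,\big(1\otimes S(c_{(2)})\big).\tag{4}$$

### From maps to states

**Proposition 2.** *Let $T$ be a translation invariant u.c.p. map on a compact quantum group $\mathsf A$. Then $T|_{\mathcal A}=T_\varphi$ for a unique state $\varphi$ on $\mathcal A$.*

*Proof.* Let $u$ be a unitary corepresentation and put $X=u^*T(u)$. Invariance and unitarity give
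$$\Delta(X_{ij})=\sum_{k,p,q}u_{kp}^*u_{kq}\otimes u_{pi}^*T(u_{qj})=1\otimes X_{ij}.$$
Applying $h\otimes\mathrm{id}$ gives $X_{ij}=h(X_{ij})1$. So $T(u)=uX$ with $X$ a scalar matrix. Thus $T$ preserves $\mathcal A$, and $\varphi=\varepsilon\circ T|_{\mathcal A}$ satisfies $\varphi(u)=X$ and $\varphi(1)=1$. By (1), $T|_{\mathcal A}=T_\varphi$, and $\varphi$ is unique.

Given $c\in\mathcal A$, use (3) to write $1\otimes c=\sum_i\Delta(x_i)(y_i\otimes1)$, a finite sum with $x_i,y_i\in\mathcal A$. Then
$$1\otimes c^*c=\sum_{i,j}(y_i^*\otimes1)\,\Delta(x_i^*x_j)\,(y_j\otimes1).$$
Applying $\mathrm{id}\otimes\varphi$ gives
$$\varphi(c^*c)\,1=\sum_{i,j}y_i^*\,T(x_i^*x_j)\,y_j.\tag{5}$$
The right side is positive in $\mathsf A$ because $T$ is completely positive. Hence $\varphi(c^*c)\ge0$. ∎

### From states to maps

Let $\varphi$ be any functional on $\mathcal A$ and let $a,b,c\in\mathcal A$. Using (4), write
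$$b\otimes1=\sum_i\Delta(x_i)(1\otimes y_i),\qquad c\otimes1=\sum_j\Delta(x'_j)(1\otimes y'_j).$$
Then $(b\otimes1)^*\Delta(a)(c\otimes1)=\sum_{i,j}(1\otimes y_i^*)\,\Delta(x_i^*ax'_j)\,(1\otimes y'_j)$. Applying $h\otimes\varphi$ and using the invariance of $h$ gives
$$h\big(b^*\,T_\varphi(a)\,c\big)=\sum_{i,j}h(x_i^*ax'_j)\,\varphi(y_i^*y'_j).\tag{6}$$

**Proposition 3.** *If $\varphi$ is a state on $\mathcal A$, then $T_\varphi$ extends uniquely to a u.c.p. map on $\mathsf A_r$, and likewise on $\mathsf A_u$.*

*Proof.* Uniqueness follows from density.

*The reduced algebra.* Let $a=[a_{kl}]\in M_n(\mathcal A)$ be positive as an operator on $L^2(h)^n$, and let $c=(c_k)\in\mathcal A^n$. By (4) we can write $c_k\otimes1=\sum_i\Delta(x_{ik})(1\otimes y_i)$, with one finite family $(y_i)$ serving for all $k$. Put $x_i=(x_{ik})_k\in\mathcal A^n$. Summing (6) over $k$ and $l$ gives
$$\langle c,T_\varphi(a)c\rangle=\sum_{i,j}\langle x_i,ax_j\rangle\,\varphi(y_i^*y_j).$$
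The scalar matrices $[\langle x_i,ax_j\rangle]$ and $[\varphi(y_i^*y_j)]$ are positive semidefinite, so the sum is nonnegative. Since $\mathcal A^n$ is dense in $L^2(h)^n$, we get $T_\varphi(a)\ge0$.

Take $n=1$ and apply this to $\|b\|1\pm b$ with $b=b^*\in\mathcal A$. As $T_\varphi(1)=1$, we obtain $\|T_\varphi(b)\|\le\|b\|$. So $T_\varphi$ is bounded and extends to $\mathsf A_r$. The extension is completely positive, because every positive element of $M_n(\mathsf A_r)$ is a limit of elements $d^*d$ with $d\in M_n(\mathcal A)$.

*The universal algebra.* This case is standard. The relation $\sum_iu_{ij}^*u_{ij}=1$ gives $\varphi(c^*u_{ij}^*u_{ij}c)\le\varphi(c^*c)$. So the GNS representation of $\varphi$ is by bounded operators, and $\varphi$ extends to a state on $\mathsf A_u$. Then $(\mathrm{id}\otimes\varphi)\Delta$ is u.c.p. on $\mathsf A_u$. ∎

### Proof of (a) and (b)

Suppose that $T_t$, $t\ge0$, are u.c.p. maps on $\mathsf A$ with $T_t|_{\mathcal A}=T_{\varphi_t}$ for states $\varphi_t$. They are translation invariant on $\mathcal A$ by coassociativity, and on $\mathsf A$ by continuity.

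By (1), the relations $T_0=\mathrm{id}$ and $T_sT_t=T_{s+t}$ are equivalent to $\varphi_0=\varepsilon$ and $\varphi_s\star\varphi_t=\varphi_{s+t}$. Also by (1), every unitary corepresentation satisfies
$$\|T_t(u)-u\|=\|\varphi_t(u)-I\|.$$
The $T_t$ are contractions and $\mathcal A$ is dense. So $T_t\to\mathrm{id}$ strongly if and only if $\varphi_t\to\varepsilon$ pointwise.

Thus $(T_t)$ is a quantum Markov semigroup if and only if $(\varphi_t)$ is a convolution semigroup of states. Now Proposition 2 gives (a), and Proposition 3 gives (b). ∎

### Proof of (c)

Let $\psi$ be any functional on $\mathcal A$. Take $b=1$ in (6), with the decomposition (4) of $c\otimes1$. This gives the usual strong invariance formula
$$h\big(T_\psi(a)\,c\big)=h\big(a\,T_{\psi\circ S}(c)\big).\tag{7}$$
By (2), $(\psi\circ S)\star f_{1/2}=f_{1/2}\star(\psi\circ R)$. Call this functional $\omega$. Both $T_{\psi\circ S}(\theta b)$ and $\theta(T_{\psi\circ R}\,b)$ equal $f_{1/2}(b_{(1)})\,b_{(2)}\,\omega(b_{(3)})$. So (7) with $c=\theta(b)$ reads
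$$h\big(T_\psi(a)\,\theta(b)\big)=h\big(a\,\theta(T_{\psi\circ R}\,b)\big).\tag{8}$$

The bilinear forms $h(ab)$ and $h(a\,\theta(b))$ are nondegenerate, since $h$ is faithful on $\mathcal A$. Hence (7), (8) and (1) show that $T_\gamma$ is GNS-symmetric exactly when $\gamma\circ S=\gamma$, and KMS-symmetric exactly when $\gamma\circ R=\gamma$.

Finally, $T_{\varphi_t}=e^{tT_\gamma}$ on the finite-dimensional span of the entries of any $u$. If $T_\gamma$ is symmetric for one of the two forms, summing the exponential series shows that every $T_{\varphi_t}$ is too. The converse follows by differentiating at $t=0$. ∎

### Two comments

**Remark 4 (the definitions of symmetry).** The automorphism $\theta$ satisfies $h\circ\theta=h$, $\theta(a)^*=\theta^{-1}(a^*)$ and $h(ab)=h(b\,\theta^2(a))$. Replacing $a$ by $a^*$ therefore turns our two conditions into [CFK, Definitions 4.1 and 4.3]. Replacing $a$ by $\theta(a)$ turns our KMS condition into
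$$h(a\,L(b))=h\big(\sigma_{i/2}(b)\,L(\sigma_{-i/2}(a))\big),$$
which is [CFK, Definition 4.4]. That definition allows any dense $\sigma$-invariant $*$-algebra of analytic elements in place of $\mathcal A$. For bounded $L$ the choice does not matter: any such algebra is a core for $\sigma_{\pm i/2}$, and both sides are continuous in the corresponding graph norms.

**Example 5 (complete positivity is needed in Proposition 2).** This phenomenon goes back to [DH]. Let $\mathsf A=C_r^*(\mathbb F_9)$, and let $P$ be the $L^2$-orthogonal projection onto the span of the 18 words of length one. Haagerup's inequality [Ha, Lemma 1.4] says that $\|x\|\le2\|x\|_2$ on this span. For $a\ge0$ the element $x=Pa$ is self-adjoint, and
$$\|x\|_2^2=h(ax)\le h(a)\|x\|\le2h(a)\|x\|_2.$$
Hence $\|Pa\|\le4h(a)$. So $T(a)=h(a)1+\frac14Pa$ is positive. It is also unital, of finite rank and translation invariant. But for $c=1-\frac14\sum_{|g|=1}\lambda_g$ we have
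$$\varepsilon(T(c^*c))=1-\tfrac{18}{8}+\tfrac{18}{16}=-\tfrac18.$$

## 4. Ad-invariant generating functionals on $O_N^+$

Let $N\ge2$. Now $\mathcal A$ is the universal unital $*$-algebra generated by the self-adjoint entries of a unitary $N\times N$ matrix $v$, which is a corepresentation. Put $\chi=\sum_iv_{ii}$, and define polynomials by $U_0=1$, $U_1=x$ and $U_{s+1}=xU_s-U_{s-1}$. As in [CFK], we use the following known facts.

- The irreducible unitary corepresentations $u^s$ are indexed by the integers $s\ge0$. The trace of $u^s$ is $U_s(\chi)$, and its dimension is $U_s(N)$ [Ba]. The entries of the $u^s$ form a basis of $\mathcal A$.
- $O_N^+$ is of Kac type. Thus $h$ is a trace, $S(a^*)=S(a)^*$, and $h\big(u^s_{ik}(u^s_{jl})^*\big)=\delta_{ij}\delta_{kl}/U_s(N)$ [Wo].
- The Schoenberg correspondence [Sch]: $\gamma$ is a generating functional if and only if it is hermitian, $\gamma(1)=0$, and $\gamma(a^*a)\ge0$ for all $a\in\ker\varepsilon$.

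A functional $\gamma$ is *ad-invariant* if $a_{(1)}\gamma(a_{(2)})S(a_{(3)})=\gamma(a)1$ for all $a\in\mathcal A$.

**Theorem 6** ([CFK, Theorem 10.2 and Corollary 10.3]). *The ad-invariant generating functionals on $O_N^+$ are exactly those of the form*
$$\gamma(u^s)=\frac1{U_s(N)}\left(-b\,U_s'(N)+\int_{[-N,N)}\frac{U_s(x)-U_s(N)}{N-x}\,d\nu(x)\right)I,\tag{9}$$
*where $b\ge0$ and $\nu$ is a finite positive measure on $[-N,N)$. The pair $(b,\nu)$ is unique.*

The proof in [CFK] uses the classical Lévy–Khinchin formula, a limiting argument to remove its second-order term, and Brannan's computation of the spectrum of $\chi$. We need none of these. The averaging step below is that of [Br, Theorem 3.7] and [CFK, Theorem 6.10]. Factoring out $N-x$ is a classical device; compare the formula for free groups in [HK].

*Proof.* On $u=u^s$, ad-invariance reads $u\,\gamma(u)\,u^*=\gamma(u)$. By irreducibility, this holds exactly when $\gamma(u^s)$ is a multiple of $I$. The multiple is then $\gamma(U_s(\chi))/U_s(N)$.

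For a polynomial $f$, let $Df$ be the polynomial $(f(x)-f(N))/(N-x)$, so that $Df(N)=-f'(N)$. Put $\mu=\nu+b\delta_N$. Then (9) says that $\gamma$ is ad-invariant and that
$$\gamma(f(\chi))=\int_{[-N,N]}Df\,d\mu\qquad\text{for all polynomials }f.\tag{10}$$
Since $D$ is onto, (10) determines all moments of $\mu$, and hence $\mu$ itself.

*Necessity.* Let $\gamma$ be an ad-invariant generating functional with semigroup $(\varphi_t)$. Put $m(p)=\gamma\big((N-\chi)p(\chi)\big)$ for polynomials $p$.

Suppose $p\ge0$ on $[-N,N]$. Since $\chi=\chi^*$ and $\|\chi\|\le N$, the element $(N-\chi)p(\chi)$ is positive in $\mathsf A_u$. It is also annihilated by $\varepsilon$. Each $\varphi_t$ extends to a state on $\mathsf A_u$, so
$$m(p)=\lim_{t\downarrow0}t^{-1}\varphi_t\big((N-\chi)p(\chi)\big)\ge0.$$
By the Weierstrass and Riesz theorems, $m$ is integration against a finite positive measure $\mu$ on $[-N,N]$. Applying $\gamma$ to $f(\chi)=f(N)1+(N-\chi)\,Df(\chi)$ gives (10).

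*Sufficiency.* Every $x\in[-N,N]$ is the trace of some $g\in O(N)$. To see this, take $\lfloor N/2\rfloor$ equal rotation blocks, with one more diagonal entry $\pm1$ if $N$ is odd. Let $e_g$ be the $*$-character of $\mathcal A$ with $e_g(v)=g$, and put
$$\alpha(a)=a_{(1)}\,e_g(a_{(2)})\,S(a_{(3)}),\qquad\omega_x=h\circ\alpha.$$
Since $h$ is a trace,
$$\omega_x(a^*a)=h\Big(a_{(1)}^*\,\alpha(a)\,\overline{e_g(a_{(2)})}\,S(a_{(3)})^*\Big)=h\big(\alpha(a)^*\alpha(a)\big)\ge0.$$
So $\omega_x$ is a state. By the orthogonality relations,
$$\omega_x(u^s)=h\big(u^s\,e_g(u^s)\,(u^s)^*\big)=\frac{U_s(x)}{U_s(N)}\,I.$$

For $x\in[-N,N]$ define $\gamma_x$ by $\gamma_x(u^s)=\frac{DU_s(x)}{U_s(N)}I$. For $x<N$ we have $\gamma_x=(\omega_x-\varepsilon)/(N-x)$, which satisfies the Schoenberg conditions. For each $a$, the value $\gamma_x(a)$ is a polynomial in $x$. So the conditions also hold for $\gamma_N$, and hence for $\int\gamma_x\,d\mu(x)$. This integral is the functional (9). ∎

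## Appendix. Processes and their marginals

We recall the standard argument from [Sch]. A *Lévy process* on $\mathcal A$ consists of a unital $*$-algebra $\mathcal B$, a state $\Phi$ on $\mathcal B$, and unital $*$-homomorphisms $j_{st}:\mathcal A\to\mathcal B$ for $0\le s\le t$, such that:

1. the images belonging to non-overlapping intervals commute, and $\Phi$ factorises over them;
2. $j_{rt}(a)=j_{rs}(a_{(1)})\,j_{st}(a_{(2)})$ for $r\le s\le t$, and $j_{ss}(a)=\varepsilon(a)1$;
3. $\Phi\circ j_{st}=\varphi_{t-s}$ depends only on $t-s$, and $\varphi_t\to\varepsilon$ pointwise as $t\to0$.

Two processes are *equivalent* if all their joint moments agree.

The axioms make $(\varphi_t)$ a convolution semigroup of states. This semigroup determines every joint moment: use axiom 2 to pass to a common partition, and then use axioms 1 and 3.

Conversely, let a convolution semigroup of states $(\varphi_t)$ be given. To a finite set $F=\{t_0<\dots<t_n\}\subset[0,\infty)$ attach the algebraic tensor power $\mathcal B_F=\mathcal A^{\otimes n}$, with the state $\bigotimes_k\varphi_{t_k-t_{k-1}}$. When a point is added to $F$, apply $\Delta$ to the factor whose interval is split, or insert a factor $1$ if the point lies outside $[t_0,t_n]$. These $*$-homomorphisms are compatible by coassociativity, and they preserve the states by the semigroup law.

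Let $(\mathcal B,\Phi)$ be the inductive limit. For $s<t$ let $j_{st}$ be the canonical map $\mathcal A=\mathcal B_{\{s,t\}}\to\mathcal B$, and put $j_{ss}=\varepsilon(\cdot)1$. Axioms 1–3 hold by construction.

## References

[Ba] T. Banica, *Théorie des représentations du groupe quantique compact libre O(n)*, C. R. Acad. Sci. Paris Sér. I 322 (1996).

[BMT] E. Bédos, G. J. Murphy, L. Tuset, *Co-amenability of compact quantum groups*, J. Geom. Phys. 40 (2001).

[Br] M. Brannan, *Approximation properties for free orthogonal and free unitary quantum groups*, J. Reine Angew. Math. 672 (2012); arXiv:1103.0264.

[CFK] F. Cipriani, U. Franz, A. Kula, *Symmetries of Lévy processes on compact quantum groups, their Markov semigroups and potential theory*, J. Funct. Anal. 266 (2014); arXiv:1210.6768.

[Da] M. Daws, *Completely positive multipliers of quantum groups*, Internat. J. Math. 23 (2012), 1250132; arXiv:1107.5244.

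[DH] J. De Cannière, U. Haagerup, *Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups*, Amer. J. Math. 107 (1985).

[Ha] U. Haagerup, *An example of a non nuclear C\*-algebra, which has the metric approximation property*, Invent. Math. 50 (1979).

[HK] U. Haagerup, S. Knudby, *A Lévy–Khinchin formula for free groups*, Proc. Amer. Math. Soc. 143 (2015); arXiv:1304.5763.

[JNR] M. Junge, M. Neufang, Z.-J. Ruan, *A representation theorem for locally compact quantum groups*, Internat. J. Math. 20 (2009).

[LS] J. M. Lindsay, A. Skalski, *Convolution semigroups of states*, Math. Z. 267 (2011); arXiv:0905.1296.

[Sch] M. Schürmann, *White Noise on Bialgebras*, Lecture Notes in Math. 1544, Springer, 1993.

[SV] A. Skalski, A. Viselter, *Convolution semigroups on locally compact quantum groups and noncommutative Dirichlet forms*, J. Math. Pures Appl. 124 (2019); arXiv:1709.04873.

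[Wo] S. L. Woronowicz, *Compact quantum groups*, in: Symétries quantiques (Les Houches, 1995), North-Holland, 1998.
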